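\documentclass[a4paper,12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Long closed geodesics with few self-crossings\\ on convex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If a convex surface of area $A$ has a closed geodesic of length $L$ with $k$ self-crossings, then it lies within Gromov--Hausdorff distance $C(k+1)A/L$ of the surface of an isosceles tetrahedron. Here $C$ is an absolute constant, and the estimate is sharp up to its value. Consequently, on any convex surface other than an isosceles tetrahedron, the length of a closed geodesic is at most linear in the number of its self-crossings.
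\end{abstract}

\section{Introduction}

Akopyan and Petrunin \cite{AP} proved that isosceles tetrahedra are the only convex bodies with arbitrarily long simple closed geodesics on the boundary. In this note we allow the geodesic to cross itself, and we determine how close to such a tetrahedron a single geodesic forces the body to be.

A tetrahedron is \emph{isosceles} if each edge has the same length as the opposite one. A \emph{geodesic} is a locally shortest curve, and closed geodesics are traversed once. A \emph{self-crossing} is an unordered pair of distinct parameters with the same image. An arc of a closed geodesic is \emph{free} if the geodesic visits each point of this arc only once. Surfaces carry their intrinsic metrics; $d_{GH}$ and $d_H$ denote the Gromov--Hausdorff and Hausdorff distances.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $\Sigma$ be the boundary of a convex body $K\subset\mathbb E^3$, and suppose that a closed geodesic on $\Sigma$ has a free arc of length $\ell$. Then there are isosceles tetrahedra $T$ and $T'$ such that
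\[
d_{GH}(\Sigma,\partial T)\le C\cdot\frac{\area\Sigma}{\ell},
\qquad
d_H(K,T')\le C\cdot\sqrt{\frac{\diam\Sigma\cdot\area\Sigma}{\ell}} .
\]
In particular, for a closed geodesic of length $L$ with $k$ self-crossings, both estimates hold with $\ell=L/(2k+1)$.
\end{theorem}

A convex body that is a limit of isosceles tetrahedra is itself one. Hence the second estimate gives the following.

\begin{corollary}\label{cor}
If $K$ is not an isosceles tetrahedron, then there is $c>0$ such that every closed geodesic of length $L$ on $\partial K$ has at least $cL-1$ self-crossings. Moreover, the lengths of all free arcs of closed geodesics on $\partial K$ are bounded.
\end{corollary}

The examples in Section~\ref{examples} show that the first estimate has the right order in $k$ and $L$ simultaneously, that the square root in the second is needed, and that the linear rate in the corollary is attained. We make no attempt to find the best $C$.

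The theorem of \cite{AP} is the case $k=0$, $L\to\infty$. Before that, Protasov proved it for tetrahedra \cite{P1} and for convex polyhedra \cite{P2}. Itoh, Rouyer and V\^ilcu \cite{IRV} studied simple geodesic rays on polyhedra. Fu and Tahar \cite{FT} proved a bound $L\le a_1\sqrt k+a_2$ for polyhedral spheres on which no set of vertices has total curvature $2\pi$. Their hypothesis excludes simple closed geodesics, and by our first example no such bound holds for general convex surfaces.

The proof in \cite{AP} rests on the fact that a long simple closed geodesic cuts $\Sigma$ into two thin discs; we refine this in Claim~\ref{thin}. A long free arc does not have this effect, since it may spiral around a tube with two fat ends. The main new point is that a \emph{closed} geodesic has to return between the coils of the spiral. To do so it must make a U-turn at each end of the tube, and this determines the shape of the ends.

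\section{An overview of the tools}

We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$ for an absolute constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The intrinsic distance is denoted by $|xy|$, and a shortest path by $[xy]$. Doubled plane convex figures count as convex surfaces. Unless stated otherwise, the facts below can be found in \cite{A,BBI}; see also the survey in \cite{AP}.

\subsection*{Comparison}

The angles of a triangle, and the distances between points on its sides, are at least as large as in the \emph{model triangle}, that is, the plane triangle with the same sides. Geodesics do not branch.

Let $\rho$ be the distance from a point $z$. Then $\rho''\le1/\rho$ along geodesics. The derivative of $\rho$ in a given direction is $-\cos\phi$, where $\phi$ is the least angle between this direction and a shortest path to $z$ (\emph{first variation}). If the total angle at $z$ is $\omega$, then $\area\{b\le\rho\le b'\}\le\frac\omega2(b'^2-b^2)$.

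Let $0<t<1$, and suppose that for every $y\in X$ the set $X'$ contains a point $y'$ of a shortest path $[oy]$ with $|oy'|=t|oy|$. Then $\area X'\ge t^2\area X$ (\emph{Bishop--Gromov inequality}).

\subsection*{Curvature}

The curvature measure $\kappa$ of a convex surface has mass $4\pi$, satisfies the Gauss--Bonnet formula, and vanishes on the interior of any geodesic. The curvature of a set equals the area of its spherical image. If convex bodies converge, then their intrinsic metrics converge and their curvature measures converge weakly.

A sphere glued from geodesic polygons of convex surfaces is isometric to a convex surface, provided the total angle at each point is at most $2\pi$. A convex surface with four points of curvature $\pi$ is the surface of an isosceles tetrahedron \cite[Section 4]{AP}, possibly degenerated to a doubled rectangle.

For measures of equal mass, $W(\mu,\nu)$ denotes the least cost of transporting $\mu$ to $\nu$, where cost is mass times distance. It depends only on $\mu-\nu$. The unit mass at $p$ is denoted by $\delta_p$.

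\subsection*{Convex discs}

A \emph{convex disc} $D$ is a disc bounded by a closed broken geodesic with inner angles at most $\pi$, equipped with its own intrinsic metric. Its boundary may run twice along the same arc of the surface; the two copies are then regarded as different. We denote by $\kappa_D$ the curvature of the interior together with an atom $\pi-\vartheta$ at each corner of angle $\vartheta$. This measure has mass $2\pi$.

Comparison holds in $D$. A shortest path between boundary points either lies in $\partial D$ or cuts $D$ into two convex discs with the same distances as in $D$. The distance to $\partial D$ is concave along geodesics \cite[3.3]{Pe}; its maximum is the \emph{inradius}. By the Kirszbraun theorem \cite{LS}, a short map from a subset of $D$ to the plane extends to a short map on $D$.

\section{Four heavy points}

Most of the work goes into the next lemma.

\begin{lemma}\label{key}
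There is an absolute constant $N$ with the following property. If, in the setting of Theorem~\ref{main}, $\ell\ge N\diam\Sigma$, then there are points $p_1,\dots,p_4\in\Sigma$ such that
\[
W\Bigl(\kappa,\ \pi\sum\delta_{p_i}\Bigr)\lesssim\frac{\area\Sigma}{\ell}.
\]
\end{lemma}

We first give two conditions under which the curvature of a disc concentrates at two points: the disc is convex and thin, or a geodesic makes a U-turn in it. Then we cut $\Sigma$ either into at most three discs of the first kind or into two discs of the second kind. Both conditions are derived from the following claim.

\begin{claim}\label{tree}
Let $z$ be a point of total angle $\omega\le\frac1{10}$ on a convex surface $S$. Let $\rho$ be the distance from $z$, let $\bar\rho=\max\rho$, and let $\kappa_0$ be the curvature measure restricted to $S\setminus\{z\}$. Then there are points $a,a'$ such that
\[
W\bigl(\kappa_0,\ (\pi+\tfrac\omega2)(\delta_a+\delta_{a'})\bigr)\lesssim E+\bar\rho\,\omega^2,
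\qquad\text{where}\quad E=\int(\bar\rho-\rho)\,d\kappa_0 .
\]
\end{claim}

\begin{proof}
Approximating by inscribed polyhedra with a vertex at $z$, we may assume that $S$ is polyhedral. The cut locus of $z$ is then a finite tree with geodesic edges that contains all other vertices of $S$. An inner point $y$ of an edge is joined to $z$ by exactly two shortest paths, and the edge bisects the angles between them; see \cite[Chapter 2]{OV}. Root the tree at a point $o$ with $\rho(o)=\bar\rho$.

The two paths from $y$ bound a digon that contains the part of the tree beyond $y$. Let $\psi$ and $\varphi$ be its angles at $y$ and $z$. Its curvature is $\mu=\psi+\varphi$. As $y$ moves away from the root, $\mu$ and $\varphi$ do not increase, and along the edges
\[
\rho'=-\cos\tfrac\psi2,\qquad \varphi'=-\tfrac2\rho\sin\tfrac\psi2 .
\]
Since $\rho$ is maximal at $o$, every edge at $o$ has points with $\psi\le\pi$. Hence $\psi\le\mu\le\pi+\omega$ everywhere.

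Call $y$ \emph{heavy} if $\mu>\frac34\pi$, and \emph{light} otherwise. The mass of $\kappa_0$ is $2\pi+\omega$, so the heavy points form two arcs $oa$ and $oa'$, possibly degenerate, that meet only at $o$. Let us transport $\kappa_0$ to $a$ and $a'$ along the tree.

The flux through a light point is $\mu$, and there $\rho'\le-\frac13$. So the light part of the path from $o$ to a vertex $v$ has length at most $3(\bar\rho-\rho(v))$, and the light edges cost at most $3E$.

The flux through a heavy point is
\[
|\mu-\pi-\tfrac\omega2|\le|\pi-\psi|+\tfrac\omega2\le-\pi\rho'+4\omega .
\]
There $\varphi'\le-1/\bar\rho$, so the arc $oa$ has length at most $\bar\rho\,\omega$. It therefore costs at most $\pi(\bar\rho-\rho(a))+4\bar\rho\,\omega^2$. If $a\ne o$, then the vertices at and beyond $a$ have curvature greater than $2$ in total, and $\rho\le\rho(a)$ at all of them. Thus $\bar\rho-\rho(a)\le E/2$. The same applies to $a'$.
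\end{proof}

\subsection*{Attaching a cone}

Let $0<\omega\le\frac1{10}$. Let $D$ be a disc bounded by a broken geodesic of length $q$, with all angles at most $\pi$, except that the angle at one point $x$ may be as large as $\pi+\omega$. Take an isosceles triangle with base $q$ and angle $\omega$ at the apex $z$. Glue its legs together, and glue its base to $\partial D$ with both ends at $x$. We obtain a convex surface $S$, for which we keep the notation of Claim~\ref{tree}. (Cones are fitted to convex curves in a related way in \cite{OV2}.)

Let $R$ be the height of the triangle, so that $q/2\le R\omega\le q$, and put $H=\bar\rho-R$. The measure $\kappa_0$ is supported in $D$. On $D$ we have $\rho\ge R$, with equality only at the midpoint $y_0$ of the base. If $r$ is the inradius of $D$, then $r\le H\le r+q\omega$.

A curve in the cone with ends on $\partial D$ can be replaced by an arc of $\partial D$ at most twice as long. So, after replacing $a$ and $a'$ by their nearest points in $D$, the conclusion of Claim~\ref{tree} holds in the metric of $D$.

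\begin{claim}\label{height}
We have $\area D\le H(q+\omega H)$ and $H\lesssim \area D/q+q\omega$.
\end{claim}

\begin{proof}
The first inequality holds since $D\subset\{R\le\rho\le R+H\}$.

For the second, fix $b<R$, a point $o$ with $\rho(o)=\bar\rho$, and put $X=\{\rho\ge b\}$. For $y\in X$, the model angle of the triangle $ozy$ at $z$ is at most $\omega/2$. By comparison, the point $y'\in[oy]$ with $|oy'|=t|oy|$ satisfies
\[
\rho(y')\ge b_t:=tb+(1-t)\bar\rho\cos\tfrac\omega2 .
\]
For $t$ close to $1$ we have $b_t<R$, and the Bishop--Gromov inequality gives
\[
t^2\area X\le\area X-\tfrac\omega2(b_t^2-b^2).
\]
Letting $t\to1$ and then $b\to R$, we get
$\omega R(\bar\rho\cos\frac\omega2-R)\le2(\area D+q^2\omega)$, and the claim follows.
\end{proof}

\subsection*{Thin discs}

Let $D$ be a convex disc with perimeter $P$ and inradius $r$. Choose $p,p'\in\partial D$ at the maximal distance and call them the \emph{tips} of $D$. For $x\in\partial D$, let $\sigma(x)$ be the distance from $p$ to $x$ along $\partial D$.

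\begin{claim}\label{thin}
The following statements hold.
\begin{enumerate}
\item[(a)] $r\lesssim\area D/P$. If $D$ has a corner of angle $\vartheta\le1$, then $r\le P\vartheta$.
\item[(b)] For any three points of $D$, the altitude to the longest side of their model triangle is at most $3r$.
\item[(c)] $\sigma(p')=P/2+O(r)$, and $|xy|=|\sigma(x)-\sigma(y)|+O(r)$ for all $x,y\in\partial D$.
\item[(d)] $W(\kappa_D,\ \pi\delta_p+\pi\delta_{p'})\lesssim r$.
\end{enumerate}
\end{claim}

By (d), a set at distance at least $s$ from one tip has $\kappa_D$-measure at most $\pi+O(r/s)$. If it is that far from both tips, its measure is $O(r/s)$.

\begin{proof}
(a) The first inequality is Claim~\ref{height} with $\omega\to0$. For the second, join the corner to a point at distance $r$ from $\partial D$. This shortest path has length at most $P/2+r$. Along it the distance to $\partial D$ is concave, with initial slope at most $\vartheta/2$. Hence $r\le(P/2+r)\vartheta/2$.

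(b) We may assume that the model triangle is nondegenerate. The natural map from the sides of the triangle to the sides of its model is short; extend it to a short map on $D$. Some point enclosed by the triangle goes to the incenter of the model. So the inradius of the model is at most $r$, and its least altitude is at most $3r$.

(c) Put $d=|pp'|$ and $u(x)=\frac12(|px|-|p'x|+d)$. Let $x$ run with unit speed along one of the two boundary arcs from $p$ to $p'$, and let $\pi-\phi$ be the angle between $[xp]$ and $[xp']$. By first variation, $u'\ge\frac12(1+\cos\phi)$ almost everywhere.

Since $pp'$ is the longest side of the triangle $pxp'$, we have $\phi\le\frac23\pi$. Thus $u'\ge\frac14$, which is the estimate used in \cite{AP}. Further, (b) gives $\phi\lesssim r/\min(u,d-u)$. The length traveled therefore exceeds $u$ by at most
\[
\int_0^d\Bigl(\frac1{u'}-1\Bigr)du\lesssim\int_0^\infty\min\Bigl(1,\frac{r^2}{u^2}\Bigr)du\lesssim r .
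\]
It follows that $P=2d+O(r)$, and that $\sigma(x)$, $|px|$ and $d-|p'x|$ all equal $u(x)+O(r)$.

It remains to check that $|xy|\lesssim r$ if $x$ and $y$ lie on different arcs and $u(x)=u(y)$. We may assume that $d/r$ is large and, by symmetry, that $u\le d/2$. The sides $p'x$ and $p'y$ differ by $O(r)$ and exceed $d/3$. By (b), either $|xy|\lesssim r$, or $xy$ is the longest side and $|xy|>d/3$. The first alternative holds at $u=0$, and it persists by continuity.

(d) Attach a cone and let $\omega\to0$. Since $E\le(2\pi+\omega)H$ and $H\to r$, Claim~\ref{tree} gives (d) with some points $a,a'\in D$ in place of $p,p'$. If $d\lesssim r$, then $\diam D\lesssim r$ and we are done.

Otherwise take $x$ and $y$ on different arcs with $u=Cr$, where $C$ is so large that the model angle of $xpy$ at $p$ is acute. The path $[xy]$ cuts off a piece of diameter $O(r)$ containing $p$. By the Gauss--Bonnet formula, its $\kappa_D$-measure is the sum of its angles at $x$ and $y$, which is at least $\pi/2$. So one of $a,a'$ is $O(r)$-close to $p$. In the same way, the other is $O(r)$-close to $p'$.
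\end{proof}

\subsection*{U-turns}

\begin{claim}\label{uturn}
Let $D$ be a disc bounded by an oriented geodesic loop $\lambda$ of length $q$, whose angle at the base point differs from $\pi$ by at most $\omega>0$. Let $\theta$ be smaller than a suitable absolute constant, and assume that
\[
\omega\le\theta,\qquad \omega\cdot\area D\le\theta^2q^2 .
\]
Suppose that a geodesic arc in $D$ has its ends on $\lambda$, that its initial velocity makes an angle at most $\theta$ with the direction of $\lambda$, and that its final velocity makes an angle at most $\theta$ with the opposite direction. Attach to $D$ the cone of angle $\omega$. Then there are $a,a'\in D$ such that, in the metric of $D$,
\[
W\bigl(\kappa_0,\ (\pi+\tfrac\omega2)(\delta_a+\delta_{a'})\bigr)\lesssim\theta q .
\]
\end{claim}

\begin{proof}
By Claim~\ref{height}, $H\lesssim\theta^2R$. Hence $\bar\rho\,\omega\lesssim q$ and $\omega H\lesssim\theta^2q$. In view of Claim~\ref{tree}, it suffices to prove that $E\lesssim\theta q$.

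Extend the arc to a broken geodesic $\beta$ as follows. Go from $y_0$ along $\lambda$ in the positive direction, then along the arc, and then along $\lambda$ in the negative direction back to $y_0$. The curve $\beta$ has at most four corners, and at each of them the angles on both sides are $\pi+O(\theta)$.

\medskip\noindent\emph{The curve is almost horizontal.}
Along $\beta$ we have $\rho''\le1/R$, apart from upward jumps of $\rho'$ of size $O(\theta)$ at the corners. Also $\rho'=0$ at both ends. If $\rho'=v$ at some moment and $v/\theta$ is large, then $\rho'\ge v/2$ during the preceding time $vR/4$, so $v^2R/8\le H$. Arguing in the same way for the reversed curve, we get $|\rho'|\lesssim\theta$.

By first variation, each shortest path from a point of $\beta$ to $z$ makes angles $\frac\pi2+O(\theta)$ with $\beta$. It leaves $\beta$ either to the right or to the left. Since $\rho$ drops with unit speed along such a path, the path cannot meet $\beta$ again at a nearby parameter. Hence a limit of right paths is a right path, and likewise for left paths.

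The shortest path from $y_0$ to $z$ is unique. It is, say, a right path at the start of $\beta$ and a left path at the end. Let $x^*$ be the first point along $\beta$ that has a left path. Then every point up to $x^*$, including $x^*$ itself, has a right path.

\medskip\noindent\emph{The point $x^*$ is almost the highest.}
If $[zy]$ and $[zy']$ bound a sector of angle $\varphi$ at $z$, then comparison gives
\begin{equation}\label{hinge}
|yy'|\le|\rho(y)-\rho(y')|+\bar\rho\,\varphi .
\end{equation}
Let $\rho(o)=\bar\rho$, and put $g=\bar\rho-\rho(x^*)$ and $s=|x^*o|$. By \eqref{hinge}, $s\lesssim g+q$, and so $s/R\lesssim\theta$. One of the two paths from $x^*$ to $z$ makes an angle at most $\frac\pi2+O(\theta)$ with $[x^*o]$. Therefore
\[
g\lesssim\theta s+s^2/R\lesssim\theta(g+q),
\]
and hence $g\lesssim\theta q$.

\medskip\noindent\emph{There is little curvature below $x^*$.}
Let $b$ be the largest number in $[R,\rho(x^*)]$ with $\kappa_0\{\rho<b\}\le2\omega$, and put $b'=b+\theta q$. Then $\int(b-\rho)_+\,d\kappa_0\le2\omega H\lesssim\theta q$. It remains to show that
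\begin{equation}\label{below}
\int\bigl(\rho(x^*)-\max(\rho,b')\bigr)_+\,d\kappa_0\lesssim\theta q .
\end{equation}
We may assume that $b'<\rho(x^*)$, so that $\kappa_0\{\rho<b'\}>2\omega$.

Consider the part of $\beta$ that ends at $x^*$ and starts at the last preceding moment with $\rho=b'$. Divide it into short minimizing segments and join the division points to $z$ by right paths. Each segment, together with two of these paths, bounds an open triangle $\Delta_i$ lying to its right. Let $\varphi_i$ be the angle of $\Delta_i$ at $z$, and put $\Phi=\sum\varphi_i$. Summing the Gauss--Bonnet formulas, we get
\[
\sum\kappa_0(\Delta_i)=\Phi+O(\theta).
\]

The sectors of the triangles follow one another around $z$ in the same direction. So consecutive triangles with total angle at least $n\omega$ cover every direction at $z$ at least $n$ times. Suppose that $y\ne z$, that $[zy]$ starts in the sector of $\Delta_i$, and that $\rho(y)$ is smaller than all values of $\rho$ on the $i$-th segment. Then $[zy]$ cannot leave the closure of $\Delta_i$. So $y\in\Delta_i$, unless $y$ is an inner point of one of the chosen right paths; such points form a $\kappa_0$-null set.

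In particular, almost every point of $\{\rho<b'\}$ lies in at least $\lfloor\Phi/\omega\rfloor$ triangles. Thus $2\omega\lfloor\Phi/\omega\rfloor\le\Phi+O(\theta)$. Consequently $\Phi\lesssim\theta$ and $\sum\kappa_0(\Delta_i)\lesssim\theta$.

By \eqref{hinge} and the bound on $\rho'$, the $i$-th segment has length at most $2\bar\rho\,\varphi_i$. So $\rho$ varies along it by at most $h\varphi_i/\omega$, where $h=C\theta q$. Given $y$ with $\rho(y)<\rho(x^*)$, consider the segments that come after the last moment with $\rho=\max(\rho(y),b')$. Counting their turns around $z$, we see that almost every such $y$ lies in at least
\[
\bigl(\rho(x^*)-\max(\rho(y),b')\bigr)/h-2
\]
triangles. Integrating against $\kappa_0$ gives \eqref{below}.
\end{proof}

\subsection*{Cutting the surface}

\begin{proof}[Proof of Lemma~\ref{key}]
Let $\gamma$ be the closed geodesic and $\alpha$ its free arc. Put $A=\area\Sigma$ and $w=A/\ell$. We take $N$ large; the implicit constants below do not depend on $N$. Since $A\le\pi(\diam\Sigma)^2$, we have $w\le\pi\ell/N^2$. By Claim~\ref{thin}(a), a convex disc in $\Sigma$ whose perimeter is at least $\ell/5$ has inradius $O(w)$.

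If $\gamma$ is simple, apply Claim~\ref{thin}(d) to the two discs that it bounds. Assume from now on that it is not simple. Shortening $\alpha$ slightly, we may assume that it contains its ends.

\medskip\noindent\emph{Step 1: three discs.}
Extend $\alpha$ forward along $\gamma$ until the curve first meets itself, at a point $v$. This creates a loop that bounds a convex disc $M$ with a single corner, and the rest of the curve lies outside $M$. Then extend $\alpha$ backward until it first meets the curve already drawn, at a point $u$. Since $\alpha$ is free, $u,v\notin\alpha$.

The resulting graph cuts $\Sigma$ into three convex discs. The measures $\kappa_D$ of these discs add up to $\kappa+\pi\delta_u+\pi\delta_v$; this is also true if $u=v$.

Suppose that all three inradii are at most $Nw$. By Claim~\ref{thin}(d), the measure $\kappa+\pi\delta_u+\pi\delta_v$ can be transported to six atoms of mass $\pi$ at cost $O(Nw)$. One of the atoms must be $O(Nw)$-close to $u$. Move it to $u$ and cancel it; then do the same for $v$. This proves the lemma in this case.

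So assume that one of the discs has inradius greater than $Nw$. It is not adjacent to $\alpha$. There are three configurations.
\begin{enumerate}
\item[(i)] The point $u$ lies on the backward extension. The graph consists of two loops joined by an edge containing $\alpha$. Let $F$ be the disc outside both loops.
\item[(ii)] The point $u$ lies strictly between $\alpha$ and $\partial M$ on the forward extension. Then $\alpha$ lies in a loop $e$ based at $u$. This loop bounds a disc $F'$, and $F$ denotes the disc outside $F'$ and $M$.
\item[(iii)] The point $u$ lies on $\partial M$. Then $\alpha$ lies in an edge $e$ from $u$ to $v$, with different discs $F$ and $F'$ on its two sides.
\end{enumerate}
In (ii) and (iii) the disc of large inradius is $M$, and in (i) we may assume this by symmetry. By Claim~\ref{thin}(a), the perimeter $m$ and the angle $\vartheta$ of $M$ satisfy
\[
m\lesssim\ell/N,\qquad \vartheta\ge\min(1,Nw/m)\gtrsim N^2w/\ell .
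\]

\medskip\noindent\emph{Step 2: a corridor.}
We shall find an arc $\alpha'\subset\alpha$ of length $\ell/10$ and a convex disc $Q$ in $\Sigma$ such that
\begin{itemize}
\item $\partial Q$ contains two copies $\alpha^+$ and $\alpha^-$ of $\alpha'$, one for each of its sides;
\item the two copies $x^\pm$ of the midpoint $x$ of $\alpha'$ are at distance $O(\ell/N)$ in $Q$.
\end{itemize}
In this step, ``near'' means within $O(\ell/N)$. By Claim~\ref{thin}(d), a subset of $F$ or $F'$ that carries mass at least $\vartheta/2$ has a point near a tip.

In (i), the measure $\kappa_F$ has an atom $\vartheta$ at $v$, so this corner is near a tip. The two copies of a point of $\alpha$ are reached from the corner along $\partial F$ by arcs whose lengths differ by $m$. By Claim~\ref{thin}(c), we can take $Q=F$.

In (ii) and (iii), let us show that both $F$ and $F'$ have a tip near the midpoint of $e$.

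In (ii), the corner of $F$ at $v$ is again near a tip, so the other tip of $F$ is near the midpoint of $e$. Let $\tau$ be the atom of $\kappa_{F'}$ at $u$. The corners of $F$ at $u$ and $v$ carry mass $\pi-\tau+\vartheta$, and both are at distance at least $\ell/3$ from the latter tip. Hence $\tau\ge\vartheta-O(w/\ell)\ge\vartheta/2$. So one tip of $F'$ is near $u$, and the other is near the midpoint of $e$.

In (iii), the parts of $\partial F$ and $\partial F'$ complementary to the interior of $e$ are two arcs of length at most $m$. Together they carry mass $2\pi-(\pi-\vartheta)=\pi+\vartheta$. Each of them is at distance at least $\ell/5$ from one of the tips of its disc, so it carries at most $\pi+O(w/\ell)$. Therefore each carries at least $\vartheta/2$ and is near a tip. The opposite tips are near the midpoint of $e$.

Parametrize $e$ by arc length, with the midpoint at $0$. By Claim~\ref{thin}(c), in both $F$ and $F'$ we have
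\begin{equation}\label{fold}
|e(t)\,e(t')|=\bigl||t|-|t'|\bigr|+O(\ell/N).
\end{equation}
Reversing the parameter if necessary, we can choose $t_j=t_0+j\ell/10$ with $t_0\ge0$ and $e([t_0,t_5])\subset\alpha$. In each of $F$ and $F'$ draw the shortest paths $[e(-t_1)\,e(t_2)]$ and $[e(-t_4)\,e(t_3)]$. By \eqref{fold}, they are disjoint and do not lie in the boundary. They cut out a convex quadrilateral.

Its angle at $e(-t_1)$ is acute. Indeed, the supplementary angle is at least the model angle at $e(-t_1)$ of the triple $e(-t_0)$, $e(-t_1)$, $e(t_2)$, which is obtuse by \eqref{fold}. The triple $e(-t_5)$, $e(-t_4)$, $e(t_3)$ shows that the angle at $e(-t_4)$ is acute as well. Hence the two quadrilaterals, glued along $e([-t_4,-t_1])$, form a convex disc $Q$. By \eqref{fold}, it has the required properties with $\alpha'=e([t_2,t_3])$.

\medskip\noindent\emph{Step 3: a loop.}
The inradius of $Q$ is $O(w)$. Let $p,p'$ be its tips, and put $l=\ell/100$ and $q=|x^-x^+|$. The distance between $x^-$ and $x^+$ along $\partial Q$ is at least $10l$, while $q=O(\ell/N)$. By Claim~\ref{thin}(c), these points lie on different arcs between the tips. Moreover, the tips and all points of $\partial Q$ outside $\alpha^\pm$ are at distance more than $4l$ from $x^+$. The copies $\alpha^\pm$ run along $\partial Q$ in opposite directions, so the same half of $\alpha'$ leads toward $p$ in both.

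The path $\lambda=[x^-x^+]$ cuts $Q$ into pieces $Q_p\ni p$ and $Q_{p'}\ni p'$. In $\Sigma$ it is a simple geodesic loop based at $x$, and it bounds two discs $D_p\supset Q_p$ and $D_{p'}\supset Q_{p'}$.

The angle of $D_p$ at $x$ is the sum of the angles of $Q_p$ at $x^\pm$. By Claim~\ref{thin}(b), the model angle of $x^-px^+$ at $p$ is $O(w/\ell)$, so this sum is at least $\pi-O(w/\ell)$. The same holds for $D_{p'}$, and the two angles add up to $2\pi$. So both differ from $\pi$ by at most $\omega=C_0w/\ell$, where $C_0$ is an absolute constant.

Apply Claim~\ref{height} to both discs. Since $H\le\diam\Sigma+q\omega\lesssim\ell/N$, we get $A\lesssim q\ell/N+A/N^2$. Therefore
\begin{equation}\label{q}
q\gtrsim Nw .
\end{equation}

\medskip\noindent\emph{Step 4: two U-turns.}
Let $B$ be the ball of radius $2l$ about $x^+$ in $Q$. Suppose that $\gamma$ passes through a point $y\in B$, either in the interior of $Q$ or along $\alpha^\pm$. Since $\alpha$ is free, $\gamma$ stays in $Q$ for time $2l$ in both directions. By Claim~\ref{thin}(b), any paths $[yp]$ and $[yp']$ make an angle $\pi-O(w/\ell)$.

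If $y$ is an interior point, choose a shortest path from $y$ to $\partial Q$. The distance to $\partial Q$ is concave, nonnegative and $O(w)$. So every geodesic of length $l$ starting at $y$ makes an angle at least $\frac\pi2-O(w/\ell)$ with this path. Thus the two directions of $\gamma$ and the directions to $p$ and $p'$ all lie in an arc of directions of length $\pi+O(w/\ell)$. The same is obviously true if $y\in\alpha^\pm$.

Both pairs of directions are almost opposite. It follows that $\gamma$ \emph{heads} to one tip and away from the other, up to an angle $O(w/\ell)$. In particular, the one-sided derivatives of $|p\,\gamma(t)|$ are both close to $1$ or both close to $-1$. This function is semiconcave, so the heading does not change during a passage through $B$.

Name the tips so that $\sigma(x^+)\ge\sigma(x^-)$. By Claim~\ref{thin}(c), both $|px^+|-|px^-|$ and $|p'x^-|-|p'x^+|$ equal $q+O(w)$. Let $y\in\lambda$. If $|yx^+|\ge q/2$, then by \eqref{q} the side $px^+$ is the longest in the triangle $pyx^+$. By Claim~\ref{thin}(b), the angle at $y$ is $\pi-O(w/q)$. If $|yx^-|\ge q/2$, the same applies to the triangle $p'yx^-$. So $\lambda$ heads to $p'$, up to an angle $O(w/q)$.

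Put $\theta=C_1w/q$ with a large absolute constant $C_1$. At each point where $\gamma$ meets $\lambda$, its velocity is within the angle $\theta$ of the direction of $\lambda$ if it heads to $p'$, and of the opposite direction if it heads to $p$.

Consider a passage of $\gamma$ through $B$ that meets $\lambda$ and heads to $p'$. At time $l$ after a meeting, its distance from $p$ exceeds $|px^+|+l/2$. This is more than the distance from $p$ to any point of $Q_p$. So the passage lies in $Q_{p'}$ after its last meeting with $\lambda$; similarly, it lies in $Q_p$ before the first one. Thus a passage heading to $p'$ leads from $D_p$ to $D_{p'}$, and a passage heading to $p$ leads back.

The geodesic $\gamma$ is closed and meets $\lambda$ at $x$. Hence passages of both types occur, and they alternate. The arcs of $\gamma$ between them give the arcs required in Claim~\ref{uturn}, both in $D_p$ and in $D_{p'}$. The other hypotheses hold too: $\theta\lesssim1/N$ by \eqref{q}, $\omega\le\theta$, and $\omega A=C_0w^2\le\theta^2q^2$.

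The two measures $\kappa_0$ add up to $\kappa+2\omega\delta_x$. We obtain four points $p_i$ with
\[
W\Bigl(\kappa,\ \pi\sum\delta_{p_i}\Bigr)\lesssim\theta q+\omega\diam\Sigma\lesssim w .\qedhere
\]
\end{proof}

\section{A nearby tetrahedron}

The next two lemmas turn concentration of curvature into the two estimates of the theorem. In both we assume that $\Sigma=\partial K$ and
\[
W\Bigl(\kappa,\ \pi\sum\delta_{p_i}\Bigr)<\eta .
\]
A doubled rectangle is a limit of isosceles tetrahedra, so we may admit it as one of them.

\begin{lemma}\label{GH}
There is an isosceles tetrahedron $T$ with $d_{GH}(\Sigma,\partial T)\lesssim\eta$. Moreover, $|p_ip_j|=|p_{i'}p_{j'}|+O(\eta)$ whenever $\{i,j,i',j'\}=\{1,2,3,4\}$.
\end{lemma}

\begin{proof}
By approximation, we may assume that $\Sigma$ is polyhedral. A transport plan splits the curvature of the vertices into finitely many \emph{tokens} of four colors, with total mass $\pi$ in each color. Let $\Psi$ be the sum, over all tokens, of the mass times the distance to the point $p_i$ of the same color. Initially $\Psi<\eta$.

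We use Alexandrov's merging of vertices \cite{A2}; see also \cite[Chapter 2]{OV}. Take two tokens of one color with masses $m\le m'$ at vertices $v,v'$, and put $d=|vv'|$. Cut the surface along $[vv']$. Insert two copies of the triangle with base $d$ and base angles $m/2$ at $v$ and $m'/2$ at $v'$, glued along their other sides. The two tokens are replaced by one token of mass $m+m'$ at the apex. If $d=0$, we simply unite the tokens. If some $p_i$ lies on the cut, we keep one of its copies.

Call $c=md$ the \emph{cost} of this operation. The apex is at distance at most $d$ from $v$ and at most $\frac\pi2\cdot\frac{c}{m+m'}$ from $v'$. Projecting the triangles to their base gives a short map onto the old surface, with fibers of diameter at most $c$. A shortest path crosses $[vv']$ at most once, so this map decreases distances by at most $3c$. In particular, $\Psi$ increases by $O(c)$. Let us merge all tokens of each color at total cost $O(\eta)$.

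\medskip\noindent\emph{First stage.}
The tokens of color $i$ in the closed ball $B(p_i,\Psi)$ have total mass greater than $2$. If there are at least two of them, then some two satisfy
\[
d\le20\Psi\sqrt{m'} .
\]
This is clear if $\Psi=0$ or if one of the masses is at least $\frac1{100}$. Otherwise, surround each of these tokens by the ball of radius $10\Psi\sqrt m$, where $m$ is its mass. This ball lies in $B(p_i,2\Psi)$ and, by the Bishop--Gromov inequality, occupies at least the fraction $100m/9$ of its area. So two of the balls overlap.

Merge such a pair. The sum $G$ of the masses raised to the power $\frac32$ increases by $\Delta G\ge\frac12m\sqrt{m'}$, so $c\le40\Psi\,\Delta G$. Repeat as long as possible. Since $G\le4\pi^{3/2}$, we have $\Psi\lesssim\eta$ throughout, and the total cost is $O(\eta)$. At the end each color has a token of mass greater than $2$ within $O(\eta)$ of $p_i$. Call it the \emph{leader}.

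\medskip\noindent\emph{Second stage.}
Let $m_j$ be the masses of the remaining tokens and $d_j$ their present distances to their leaders; then $\sum m_jd_j\lesssim\eta$. Merge them with the leaders one at a time. An operation of cost $c$ moves a leader by at most $c$, and so increases each of these distances by at most $4c$. The total cost $c_j$ of the first $j$ operations therefore satisfies $c_j\le c_{j-1}+m_j(d_j+4c_{j-1})$. Hence it never exceeds $e^{16\pi}\sum m_jd_j\lesssim\eta$.

The final surface has four vertices of curvature $\pi$, so it bounds an isosceles tetrahedron. It maps onto $\Sigma$ with distortion $O(\eta)$, and its vertices are within $O(\eta)$ of the points $p_i$. Both statements follow.
\end{proof}

\begin{lemma}\label{H}
There is an isosceles tetrahedron $T'$ with $d_H(K,T')\lesssim\sqrt{\eta\diam\Sigma}$.
\end{lemma}

\begin{proof}
We may assume that $\eta\le\diam\Sigma$. The $\eta$-neighborhood of each $p_i$ has curvature greater than $2$, so it does not lie in a plane. Moving the points $p_i$ and increasing $\eta$ by an absolute factor, we may assume that they span a nondegenerate tetrahedron $T_0$.

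For $x\in K$, let $h(x)$ and $s(x)$ be the Euclidean distances to $T_0$ and to its set of vertices; note that $h\le s$. For a unit vector $n$, let $x(n)$ be a point of $K$ with outer normal $n$. Then $\int s(x(n))\,dn\le\eta$.

Let us show that $h^2\lesssim\eta s$ on $K$. Choose $x$ that maximizes $h^2/s$, and write $h,s$ for the values at $x$. We may assume that $h>0$ and $s\ge\eta$. There is a unit vector $n_0$ with $\langle x-p_j,n_0\rangle\ge h$ for all $j$.

Let $p_i$ be the vertex nearest to $x$, and let $U$ be the set of outer unit normals at the points $\eta$-close to $p_i$. Then $\area U>2$, and $\langle x-p_j,n'\rangle\ge-2s$ for all $n'\in U$ and all $j$. So the vectors
\[
\xi=n_0+tn',\qquad n'\in U,\quad 0\le t\le t_0=\frac h{4s},
\]
satisfy $\langle x-p_j,\xi\rangle\ge h/2$. For $n=\xi/|\xi|$ this gives $h(x(n))\ge\frac25h$. By the choice of $x$, we get $s(x(n))\ge\frac4{25}s$. The vectors $\xi$ fill a volume at least $\frac23t_0^3$ in a spherical shell of thickness $2t_0$, so their directions fill an area $\gtrsim t_0^2$. Hence $\eta\gtrsim t_0^2s\gtrsim h^2/s$.

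Thus $K$ lies in the $\eps$-neighborhood of $T_0$, where $\eps=C\sqrt{\eta\diam\Sigma}$. Go from $p_i$ by $\eps$ along an outer normal of $K$, which is also normal to $T_0$. Continue along the boundary of this neighborhood, following the edge $p_ip_j$, and descend to $p_j$ in the same way. This curve avoids the interior of $K$ and has length $|p_i-p_j|+O(\eps)$. Projecting it to $\Sigma$, we see that $|p_ip_j|=|p_i-p_j|+O(\eps)$. By Lemma~\ref{GH}, opposite edges of $T_0$ differ by $O(\eps)$.

Place the origin at the centroid of $T_0$. Write its vertices as $\pm a_1\pm a_2\pm a_3$ with an even number of minus signs, where $|a_1|\ge|a_2|\ge|a_3|$. Opposite edges have lengths $2|a_i\pm a_j|$, so $\langle a_i,a_j\rangle=O(\eps|a_i|)$ for $i<j$. Hence Gram--Schmidt orthogonalization changes each $a_i$ by $O(\eps)$. The orthogonalized vectors define an isosceles tetrahedron $T'$.
\end{proof}

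\begin{proof}[Proof of Theorem~\ref{main}]
If $\ell\ge N\diam\Sigma$, combine Lemmas~\ref{key}, \ref{GH} and~\ref{H}.

Otherwise, let $I$ be a longest segment in $K$; its length is $d\asymp\diam\Sigma$. Let $h$ be the largest distance from a point of $K$ to $I$. Then $K$ contains a triangle of area $dh/2$, so
\[
h\le\area\Sigma/d\lesssim\area\Sigma/\ell .
\]
Also $h\le d$, and therefore $h\lesssim\sqrt{d\cdot\area\Sigma/\ell}$.

The sections of $K$ orthogonal to $I$ have perimeter at most $2\pi h$. The section by a half-plane bounded by the line of $I$ lies under a concave graph of height at most $h$. Hence the orthogonal projection $\Sigma\to I$ has distortion $O(h)$. It remains to approximate $I$ by thin isosceles tetrahedra.

Finally, $k$ self-crossings divide a closed geodesic into at most $\max(1,2k)$ arcs with free interiors.
\end{proof}

\section{Examples}\label{examples}

\subsection*{The intrinsic estimate and the corollary are sharp}

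Let $K_a$ be the $1$-neighborhood of an $a\times1$ rectangle in $\mathbb E^3$, where $a\ge1$. Its surface consists of a flat band $(\mathbb R/q\mathbb Z)\times[0,1]$, with $q=2a+2\pi$, and two caps. Each cap contains two quarters of the unit sphere. These are lunes attached to the band along the intervals of length $\pi$ centered at $0$ and $q/2$.

Fix $k\ge0$ and put $j=k+1$. In the band draw the segments
\[
\text{from }(\tfrac\pi2,0)\text{ to }(\tfrac{jq}2-\tfrac\pi2,1)
\qquad\text{and}\qquad
\text{from }(\tfrac{jq}2+\tfrac\pi2,1)\text{ to }(jq-\tfrac\pi2,0).
\]
Their ends are vertices of the lunes, and two great semicircles in the lunes join them into a closed geodesic. The horizontal offset between the segments runs from $\pi$ to $jq-\pi$, so there are exactly $k$ self-crossings. The length $L$ lies between $jq$ and $jq+2$, and $A=\area\partial K_a\asymp q$. Thus $(k+1)A/L\asymp1$.

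On the other hand, the Gromov--Hausdorff distance from $\partial K_a$ to the surfaces of isosceles tetrahedra is bounded below by a positive absolute constant. Otherwise a pointed limit of such surfaces would contain a piece of the unit sphere. But a two-dimensional limit of them is flat away from at most four points.

So the first estimate of Theorem~\ref{main} is sharp for every $k$, throughout the range where $L/((k+1)\sqrt A)$ is large. For fixed $a$ and $k\to\infty$, the example shows that the rate in Corollary~\ref{cor} is attained. The band also contains arbitrarily long simple geodesic arcs, so the assumption that the geodesic is closed cannot be dropped.

\subsection*{The square root is needed}

On the regular tetrahedron with unit edges, take simple closed geodesics of length $L\to\infty$ whose directions converge to a direction not parallel to an edge. Choose each of them in the middle of its family of parallel geodesics. It bounds a disc made of two copies of a rectangle of length $L/2$ and height $h\asymp1/L$, glued along three sides.

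At one glued corner, remove from both copies the right triangle with leg $\frac1{10}$ along the long side and leg $h/2$ along the short side. Glue the two hypotenuses together. The geodesic survives, and the new surface has a fifth vertex $x$ of curvature $\asymp1/L$.

By Alexandrov's uniqueness theorem \cite{A2}, the corresponding polyhedra converge to the regular tetrahedron, and $x$ converges to an inner point of a face. If $x$ is at height $\eps$ above the convex hull of the other four vertices, then its curvature is $\asymp\eps^2$. So $\eps\asymp L^{-1/2}$. A tetrahedron at Hausdorff distance $o(\eps)$ from the polyhedron would have its vertices $o(\eps)$-close to those four vertices, and so could not come $o(\eps)$-close to $x$. Hence the exponent $\frac12$ in the second estimate cannot be increased, even for simple closed geodesics.

\end{document}
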